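\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\def\O{{\mathcal{O}}}
\def\P{{\mathcal{P}}}
\def\V{{\mathcal{V}}}
\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\m{{\mathfrak{m}}}
\def\n{{\mathfrak{n}}}
\def\p{{\mathfrak{p}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\res}{res}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Deformation of $F$-purity]{Deformation of $F$-purity for numerically $\Q$-Gorenstein rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\tolerance = 9999

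\begin{abstract}
Let $R$ be an $F$-finite normal local ring of characteristic $p>0$ whose canonical divisor is numerically $\Q$-Cartier. We show that if a hypersurface section $R/fR$ is $F$-pure, $(S_2)$ and Gorenstein in codimension one, then $R$ is $F$-pure, and both rings are $\Q$-Gorenstein with the same index.
\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

Except for the rings attached to valuations in Section \ref{subsection:uniform}, all rings are Noetherian and $F$-finite of characteristic $p>0$. Such a ring is {\it $F$-pure} if its Frobenius map splits.

$F$-purity is the counterpart of log canonicity in positive characteristic, and its behavior in families matters for inversion of adjunction and for moduli theory. The study of the following problem began with Fedder \cite{Fed83}.

\begin{prob}[Deformation of $F$-purity]\label{prob}
Let $(R,\m)$ be a normal local ring and let $0\ne f\in\m$. Suppose that $R/fR$ is $F$-pure, satisfies $(S_2)$, and is Gorenstein in codimension one. Under which conditions on the canonical divisor $K_R$ is $R$ $F$-pure?
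\end{prob}

In characteristic zero, log canonicity deforms when $K_R$ is $\Q$-Cartier, by Kawakita \cite{Kaw07}. Boucksom, de Fernex, Favre and Urbinati \cite{BdFF12,BdFFU15} introduced the larger class of {\it numerically $\Q$-Gorenstein} singularities, for which $K_R$ is only required to have a numerical pullback in the sense of Mumford. The minimal model program shows that log canonical singularities in this class are $\Q$-Gorenstein \cite{Zha15,Has20}.

In positive characteristic, some condition on $K_R$ is necessary by the examples of Singh \cite{Sin99}. The ring $R$ is known to be $F$-pure when it is Gorenstein \cite{Fed83}, when it is $\Q$-Gorenstein of index prime to $p$ \cite{HW02,Sch09}, and, by Polstra and Simpson \cite[Theorem A]{PS23}, when it is $\Q$-Gorenstein of any index. For the corresponding problem on $F$-regularity, see \cite{AKM98,ST21}. The $F$-singularities of numerically $\Q$-Gorenstein rings have been studied in \cite{dFDTT15,Tak21,STY26}, but to our knowledge Problem \ref{prob} has remained open for this class.

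Our main result settles it in every dimension and every characteristic $p>0$.

\begin{thm}\label{thm:main}
In the situation of Problem \ref{prob}, assume that $R$ is numerically $\Q$-Gorenstein. Then the following hold.

(1) $R$ is $F$-pure. More precisely, the pair $(R,\dv f)$ is sharply $F$-pure.

(2) $R$ and $R/fR$ are $\Q$-Gorenstein, and their indices are equal.
\end{thm}

No minimal model program is used. The main tool is Theorem \ref{thm:uniform}: for a numerically $\Q$-Cartier divisor $D$, the ideals $R(nD)R(-nD)$ all contain one ideal which cuts out the non-Cartier locus of $D$. Combined with a Frobenius splitting, this confines the multiples of $D$ to finitely many divisor classes. One step of the proof shows that an $F$-pure numerically $\Q$-Gorenstein ring is $\Q$-Gorenstein (Theorem \ref{thm:qgor}). In view of \cite{BSTZ10}, that step also answers the question on discreteness and rationality of $F$-jumping numbers in \cite[Section 4]{dFDTT15}.

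Section \ref{section:prelim} collects facts on Frobenius splittings and hypersurface sections, and contains the proof of Theorem \ref{thm:uniform}. We then argue by induction on the dimension. Section \ref{section:positive} treats the case when the splitting dimension $\sdim(R/fR)$ is positive, and Section \ref{section:zero} the case when it is zero.

\textbf{Notation and Conventions:} We write $q=p^e$ with $e\ge 1$, unless $e=0$ is explicitly allowed. Recall that $F$-finite rings are excellent and have canonical modules. The condition ``Gorenstein in codimension one'' is denoted by $(G_1)$. A $\Q$-Gorenstein ring need not be Cohen--Macaulay.

Let $S$ be a reduced ring satisfying $(S_2)$ and $(G_1)$. A {\it divisor} $G$ on $S$ is given by a reflexive fractional ideal $S(G)$ which is invertible in codimension one \cite{Har94}. If $S$ is normal, this is a Weil divisor. We set
$$J(G):=S(G)\cdot S(-G)\subseteq S.$$
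This ideal depends only on the linear equivalence class of $G$, and its zero set is the locus where $G$ is not Cartier.

\section{Preliminaries}\label{section:prelim}

We prepare the tools which are common to the two cases.

\subsection{Numerically $\Q$-Cartier divisors}
Let $R$ be a normal domain and $X=\Spec R$. A $\Q$-divisor $D$ on $X$ is {\it numerically $\Q$-Cartier} if there are a projective birational morphism $\pi:Y\to X$ with $Y$ normal and a $\Q$-Cartier $\Q$-divisor $D_Y$ on $Y$, numerically trivial on all fibers of $\pi$, such that $\pi_*D_Y=D$. By the negativity lemma (see \cite[Section 2]{BMP+23}), $D_Y$ is determined by $D$ and $\pi$. We call $R$ {\it numerically $\Q$-Gorenstein} if $K_R$ is numerically $\Q$-Cartier. These properties pass to localizations and, by excellence, to their completions.

In \cite[Section 4]{dFDTT15}, $\pi$ is taken to be a regular alteration. That condition implies ours: make the alteration finite and flat over a normal projective birational model of $X$, and take the norm of the divisor.

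\subsection{Splitting primes}
Let $(S,\n)$ be an $F$-pure local ring satisfying $(S_2)$ and $(G_1)$. It is reduced and equidimensional. We regard $\varphi\in\Hom_S(F^e_*S,S)$ as an additive map with $\varphi(a^qx)=a\varphi(x)$, and extend it to the total ring of fractions. Checking in codimension one, we see that
\begin{equation}\label{eq:twist}
\varphi(S(qG))\subseteq S(G)\quad\text{for every divisor $G$.}
\end{equation}
We call $\varphi$ a {\it splitting} if $\varphi(1)=1$. By duality, $\Hom_S(F^e_*S,S)\cong F^e_*S((1-q)K_S)$. Hence a splitting $\varphi$ determines an effective divisor $G_\varphi\sim(1-q)K_S$ such that
$$\Hom_S(F^e_*S,S)=\{\varphi(y\,\cdot)\mid y\in S(G_\varphi)\}.$$
The divisor of the iterate $\varphi^b$ is $(1+q+\cdots+q^{b-1})G_\varphi$. If $S$ is normal and $\Delta\ge0$ is a $\Q$-divisor, then $(S,\Delta)$ is {\it sharply $F$-pure} when $G_\varphi\ge(q-1)\Delta$ for some $e$ and some splitting $\varphi$.

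The {\it splitting prime} of $S$ is
$$\P(S):=\{c\in S\mid \varphi(c)\in\n\text{ for all $e$ and all }\varphi\in\Hom_S(F^e_*S,S)\}.$$
It is a prime ideal, and it is the largest proper ideal preserved by all $\varphi$ \cite{AE05,Sch10}. We put $\sdim(S):=\dim S/\P(S)$. Thus $\sdim(S)=0$ if and only if all $\varphi$ preserve $\n$. This condition is unaffected by completion, and it holds for the localization of $S$ at $\P(S)$.

\begin{lem}\label{lem:sdim}
Let $\varphi$ be a splitting of $S$, and let $G$ be a nonzero effective divisor with $G\le rG_\varphi$ for some $r>0$. Suppose that there is an $N>0$ such that $\n^N\subseteq J(jG)$ for all $j>0$. Then $\sdim(S)>0$.
\end{lem}
\begin{proof}
We may assume that $S$ is complete. We first show that
\begin{equation}\label{eq:chev}
S(-jG)\subseteq\n^{2N}\quad\text{for }j\gg0.
\end{equation}
This is clear if $G$ is Cartier, so let $\dim S\ge2$. The punctured spectrum $U$ is connected by $(S_2)$, and $G|_U$ is a nonzero effective Cartier divisor. Put $\mathfrak a=\bigcap_jS(-jG)$. By Chevalley's lemma, $S(-jG)\subseteq\mathfrak a+\n^{2N}$ for $j\gg0$. By Krull's intersection theorem, $\mathfrak a$ vanishes on each irreducible component of $U$ which meets $G$. If all components meet $G$, then $\mathfrak a=0$ and \eqref{eq:chev} follows.

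Otherwise, some closed point $\mathfrak r$ of $U$ lies both on a component meeting $G$ and on a component $C$ disjoint from $G$. Then $\mathfrak a\subseteq\mathfrak r$. Let $v$ be the discrete valuation given by the normalization of $S/\mathfrak r$. An element $y\in S(jG)$ restricts to a regular function on $C$. Since $C$ is the punctured spectrum of a complete local domain of dimension at least two, this function is integral over $S$. Hence $v(y)\ge0$. It follows that $v(J(jG))\ge 2Nv(\n)$ for $j\gg0$, which contradicts $\n^N\subseteq J(jG)$. This proves \eqref{eq:chev}.

Fix $j\gg0$ and put $M=\n^NS(jG)$. Then $\n^N\subseteq S(-jG)S(jG)\subseteq\n^NM$. As $\n^N$ contains a nonzerodivisor, the determinant trick gives
$$1\in M+M^2+\cdots+M^l\subseteq\n\, S(ljG)$$
for some $l$. Write $1=\sum x_iy_i$ with $x_i\in\n$ and $y_i\in S(ljG)$. For $b\gg0$ we have $ljG\le G_{\varphi^b}$, so each $\varphi^b(y_i\,\cdot)$ maps $S$ to $S$. Since $\sum\varphi^b(y_ix_i)=1$, some $x_i$ lies outside $\P(S)$.
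\end{proof}

\begin{cor}\label{cor:sdim}
Suppose that $\sdim(S)=0$, and that there are $r,N>0$ such that $\n^N\subseteq J(jrK_S)$ for all $j$. Then $(p-1)K_S\sim0$.
\end{cor}
\begin{proof}
Take a splitting $\varphi$ with $e=1$. Lemma \ref{lem:sdim}, applied to $G=rG_\varphi$, forces $G_\varphi=0$.
\end{proof}

\subsection{Hypersurface sections}\label{subsection:hyp}
Let $(R,\m)$ and $f$ be as in Problem \ref{prob}. Put $S=R/fR$, $\n=\m S$ and $d=\dim S$, and let $U_k$ be the punctured spectrum of $R/f^kR$. Each $R/f^kR$ satisfies $(S_2)$, so $H^0(U_k,\O)=R/f^kR$ when $d\ge2$.

The ring $R$ is Gorenstein at the primes of height at most two which contain $f$. We choose $K_R$ with no component in $V(f)$, and let $K_S$ be its restriction. The restriction maps $R(nK_R)\to S(nK_S)$ are surjective in codimension one on $\Spec S$ and are compatible with products. In particular,
\begin{equation}\label{eq:restrict}
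J(nK_R)S\subseteq J(nK_S).
\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{Ma14}, \cite[Propositions 3.3 and 3.5]{MQ18}}]\label{thm:MQ}
Multiplication by $f$ is surjective on every $H^i_\m(R)$. Consequently, by local duality, $\omega_R/f^k\omega_R$ is the canonical module of $R/f^kR$ for every $k>0$.
\end{thm}

For $\psi\in\Hom_R(F^e_*R,R)$, the map $\psi(f^{q-1}\,\cdot)$ preserves $fR$. Let $\res(\psi)\in\Hom_S(F^e_*S,S)$ be the induced map.

\begin{lem}\label{lem:lift}
Suppose that $\varphi(c)=1$ for some $\varphi\in\Hom_S(F^e_*S,S)$ and some $c\in J((q-1)K_R)$. Then $(R,\dv f)$ is sharply $F$-pure.
\end{lem}
\begin{proof}
Regard $M=\Hom_R(F^e_*R,R)$ and $M'=\Hom_S(F^e_*S,S)$ as $R$-modules by premultiplication, so that $M\cong R((1-q)K_R)$. The map $\res:M/fM\to M'$ is an isomorphism wherever $R$ is Gorenstein (see \cite[proof of Proposition 3.1]{PS23}), hence in codimension one. By $(S_2)$, every $b\in\Hom_R(M,R)$ induces a map $b':M'\to S$, and
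$$b(a)\cdot\varphi=b'(\varphi)\cdot\res(a)\quad\text{for all }a\in M,$$
as can be checked in codimension one. The elements $b(a)$ generate $J((q-1)K_R)$. Therefore $\varphi(c\,\cdot)=\res(\psi)$ for some $\psi$. Then $\psi(f^{q-1})$ is a unit, which gives the required splitting.
\end{proof}

\begin{lem}\label{lem:thick}
Assume that $R$ is complete and $d\ge2$. Let $D$ be a divisor on $R$ which is Cartier at every point of $U_1$, and suppose that $L=\O(D)$ is trivial on $U_1$.

(1) If $L$ is trivial on every $U_k$, then $D\sim0$.

(2) Otherwise, there is a nonzero $\eta\in H^2_\m(S)$ such that $J(lp^eD)\cdot F^e(\eta)=0$ for all $e\ge0$ and all $l>0$ prime to $p$. In particular, $D$ is not $\Q$-Cartier.
\end{lem}
\begin{proof}
(1) Units lift from $R/f^kR$ to $R/f^{k+1}R$, so we can choose compatible generators $s_k$ of $L|_{U_k}$. The formulas $\alpha(x)=(x/s_k)_k$ and $\beta(y)=(ys_k)_k$ define $R$-linear maps from $R(D)$ and $R(-D)$ to $\varprojlim R/f^kR=R$, with $\alpha(x)\beta(y)=xy$. So $\alpha$ is an isomorphism onto a reflexive ideal containing $J(D)$. No prime of height one contains $J(D)$, and hence this ideal is $R$.

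(2) Let $k$ be the largest integer such that $L|_{U_k}$ is trivial. Lift a generator of $L|_{U_k}$ to local generators $s_i$ of $L$, and write $s_i/s_j=1+f^k\eta_{ij}$. The class $\eta$ of $(\eta_{ij})$ in $H^1(U_1,\O)=H^2_\m(S)$ is nonzero by the choice of $k$. Put $n=lq$. Since
$$s_i^n/s_j^n\equiv1+lf^{kq}\eta_{ij}^q\pmod{f^{kq+1}},$$
the $s_i^n$ glue to a generator $\sigma$ of $L^n|_{U_{kq}}$, and the obstruction to extending $\sigma$ to $U_{kq+1}$ is $lF^e(\eta)$. For $x\in R(nD)$ and $y\in R(-nD)$, the function $y\sigma\in R/f^{kq}R$ lifts to $R$. Hence $xy\sigma$ extends, and $xyF^e(\eta)=0$. Finally $F^e(\eta)\ne0$ because $S$ is $F$-pure, so $J(nD)\ne R$.
\end{proof}

The next statement is close to the analysis of torsion divisors in \cite[Section 3]{PS23}.

\begin{cor}\label{cor:index}
If $R$ is $\Q$-Gorenstein, then so is $S$, with the same index.
\end{cor}
\begin{proof}
If $nK_R\sim0$, then $nK_S\sim0$. We prove the converse by induction on $d$. When $d\le1$, $R$ is Gorenstein. When $d\ge2$, the divisor $nK_R$ is Cartier along $U_1$ by induction, and $\O(nK_R)|_{U_1}=\O(nK_S)|_{U_1}$ is trivial. Now apply Lemma \ref{lem:thick} to the completion of $R$.
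\end{proof}

\subsection{A uniform bound for the ideals $J(nD)$}\label{subsection:uniform}
The numerical hypothesis enters our arguments only through the following theorem.

\begin{thm}\label{thm:uniform}
Let $R$ be a normal domain, and let $D$ be a numerically $\Q$-Cartier Weil divisor which is Cartier at a prime $P$. Then there is an element $c\in R\setminus P$ such that $c\in J(nD)$ for all $n\in\Z$.
\end{thm}

In particular, suppose that $(R,\m)$ is local and that $D$ is Cartier at all non-maximal primes containing an ideal $\mathfrak b$. Then there is an $N>0$ such that
\begin{equation}\label{eq:uniform}
\m^N\subseteq J(nD)+\mathfrak b\quad\text{for all }n\in\Z.
\end{equation}

We will deduce Theorem \ref{thm:uniform} from two known results.

\begin{thm}[{\cite[Theorem 1.5]{Kee03}}]\label{thm:fujita}
Let $W$ be a projective scheme over a Noetherian ring, and let $H$ be an ample divisor on $W$. There is an $l_0$ such that $H^i(W,lH+N)=0$ for all $i>0$, all $l\ge l_0$ and all nef Cartier divisors $N$.
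\end{thm}

\begin{thm}[{\cite[Theorem 4.13]{Hun92}}]\label{thm:huneke}
For a reduced $F$-finite ring $R$, there is a $k>0$ such that every ideal $J\subseteq R$ contains the integral closure of $J^k$.
\end{thm}

The difficulty is that the model carrying $D_Y$ need not be isomorphic to $X=\Spec R$ over $P$. The next two lemmas remove it. In both, $\pi:Y\to X$ is a projective birational morphism with $Y$ normal, $t$ is a nonzero element of $R$, and $E$ is a $\pi$-numerically trivial Cartier divisor supported in $\pi^{-1}V(t)$.

\begin{lem}\label{lem:two}
Let $V$ be a valuation ring, and let $y_1,y_2:\Spec V\to Y$ be morphisms with $\pi y_1=\pi y_2$ such that $t\ne0$ in $V$. Then $y_1^*E=y_2^*E$.
\end{lem}
\begin{proof}
We are free to extend $V$. So we may assume that $(y_1,y_2)$ factors through the normalization $Z$ of an irreducible component of $(Y\times_XY)_{\rm red}$ on which $t\ne0$. It is enough to compare the two pullbacks of $E$ at the points of codimension one of $Z$. Thus we may assume that $V$ is an excellent discrete valuation ring.

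The generic fiber of $Y\times_X\Spec V$ is geometrically connected, since $X$ is normal. After a finite extension, our two points are joined in it by a chain of images of smooth geometrically connected projective curves, each marked with two rational points. We treat one curve at a time. We may then assume that $y_1$ and $y_2$ factor through sections of a regular flat projective model $\Sigma\to\Spec V$ of the curve, which maps to $Y$ over $X$. The pullback of $E$ to $\Sigma$ is supported on the closed fiber and is numerically trivial. By Zariski's lemma \cite[Theorem 9.1.23]{Liu02}, it is a rational multiple of that fiber. Its pullbacks by the two sections therefore agree.
\end{proof}

The proof of the second lemma uses the local rings of relative Riemann--Zariski spaces, as in \cite{Tem11}.

\begin{lem}\label{lem:descent}
There are an ideal $I\subseteq R$ containing a power of $t$ and a $\Q$-Cartier $\Q$-divisor $E_W$ on the normalized blowup $W$ of $I$ such that $E$ and $E_W$ have the same pullback to a common birational model.
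\end{lem}
\begin{proof}
Let $K$ be the fraction field of $R$. For a ring $R\subseteq B\subseteq K$, let $\V(B)$ be the space of valuations $w$ of $K$ whose ring $\O_w$ contains $B$. We write $w(E)$ for the value of a local equation of $E$ at the center of $w$. For $w\in\V(R)$, let $V_w$ be the image of $\O_w$ in the residue field of $\O_w[1/t]$. It is a valuation ring of that field, and it comes with a morphism $\Spec V_w\to Y$.

Fix $w\in\V(R)$. Let $\p\in X\setminus V(t)$ be the center of $\O_w[1/t]$, put $V=V_w\cap\kappa(\p)$, and let $O\subseteq R_\p$ be the inverse image of $V$. Then $O$ is a local subring of $\O_w$ which contains $R$ and $\p R_\p$, and $O[1/t]=R_\p$. Choose a closed point $y$ of $\pi^{-1}(\p)$ and an extension $V_y$ of $V$ to $\kappa(y)$. As $\kappa(y)$ is finite over $\kappa(\p)$, there are $k>0$ and $g\in R_\p^\times$ such that the pullback of $kE$ to $\Spec V_y$ is the divisor of $g$. We claim that the open set
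$$\mathcal U=\{w'\in\V(R)\mid w'(kE)=w'(g)\}$$
contains $\V(O)$.

Every valuation ring containing $O$ contains one which dominates $O$. Since $\mathcal U$ is stable under generization, it suffices to consider $w'$ dominating $O$. For $x\in\p$, all $x/t^n$ lie in the maximal ideal of $O$. Hence $\O_{w'}[1/t]$ dominates $R_\p$, and $V_{w'}$ is an extension of $V$. Choose a valuation ring extending both $V_{w'}$ and $V_y$ over $V$. By Lemma \ref{lem:two}, the pullback of $kE$ to $\Spec V_{w'}$ is the divisor of $g$. So if $h$ is a local equation of $E$ at the center of $w'$, then $h^k/g$ is a unit of $\O_{w'}[1/t]$ whose residue is a unit of $V_{w'}$. It is therefore a unit of $\O_{w'}$, as claimed.

Any finitely many elements of $O$ can be written as $b_1/a,\dots,b_s/a$ with $b_i\in R$ and $a\in R\setminus\p$, and $t^m/a\in O$ for $m\gg0$. Thus $O$ is a filtered union of rings $R[I'/a]$, where $I'=(a,t^m,b_1,\dots,b_s)$. The space $\V(R)$ is compact in the constructible topology, so $\V(R[I'/a])\subseteq\mathcal U$ for one of these rings. The set $\V(R[I'/a])$ is an open neighborhood of $w$.

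Now cover $\V(R)$ by finitely many such neighborhoods $\V(R[I_i/a_i])$, with associated data $k_i$ and $g_i$. Put $I=\prod I_i$. The inverse images $W_i\subseteq W$ of the charts $\Spec R[I_i/a_i]$ cover $W$. We have $w(k_iE)=w(g_i)$ for every $w$ centered on $W_i$. Hence the $\Q$-divisors $\frac1{k_i}\dv g_i$ on the $W_i$ glue to the required $E_W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
After a linear equivalence, we have $\Supp D\subseteq V(t)$ for some $t\notin P$. Each $J(jD)$ contains a power of $t$, and $J((nr+j)D)\supseteq J(nrD)J(jD)$. So it suffices to find a power of $t$ lying in all $J(nD)$ after replacing $D$ by a positive multiple.

By the negativity lemma over $X\setminus V(t)$, the divisor $D_Y$ is supported in $\pi^{-1}V(t)$. By Lemma \ref{lem:descent}, we may then assume that $D$ is the pushforward of a numerically trivial Cartier divisor $D_W$ on the normalized blowup $W$ of an ideal $I\ni t^m$. Write $I\O_W=\O_W(-A)$, so that $A\ge0$ and $-A$ is ample. By Theorem \ref{thm:fujita} and Castelnuovo--Mumford regularity, there is an $l>0$ such that $\O_W(nD_W-lA)$ is globally generated for all $n\in\Z$. Its sections lie in $R(nD)$. Using this for $n$ and $-n$, we obtain
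$$J(nD)\O_W\supseteq\O_W(-2lA)\supseteq t^{2lm}\O_W.$$
Hence $t^{2lm}$ is integral over $J(nD)$ for all $n$. With $k$ as in Theorem \ref{thm:huneke}, we can take $c=t^{2klm}$.
\end{proof}

\section{The case $\sdim(R/fR)>0$}\label{section:positive}

In this case Theorem \ref{thm:main} follows from Lemma \ref{lem:lift} and the two theorems below. The first shows that a divisor is torsion by using Frobenius to place its multiples in a finite set. An argument of this kind for divisors of degree zero on an elliptic curve appears in \cite[Theorem 3.2]{EZ18}. Direct summands of $F^e_*R$ are used in a similar way in \cite{Pol22} to bound the torsion in the class group of a strongly $F$-regular ring.

\begin{thm}\label{thm:criterion}
Let $R$ be a normal $F$-pure local ring. A numerically $\Q$-Cartier divisor $D$ is $\Q$-Cartier if it is so at the splitting prime $\P(R)$.
\end{thm}
\begin{proof}
We may assume that $D$ is Cartier at $\P(R)$. Take $c\notin\P(R)$ as in Theorem \ref{thm:uniform}, and fix $e$ and $\psi\in\Hom_R(F^e_*R,R)$ with $\psi(c)=1$. Let $n\in\Z$. Since $c\in J(qnD)$ and $R$ is local, there are $a\in R(qnD)$ and $b\in R(-qnD)$ such that $\psi(ab)$ is a unit. By \eqref{eq:twist} we have $R$-linear maps
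$$R(nD)\xrightarrow{\ x\mapsto bx^q\ }F^e_*R\xrightarrow{\ y\mapsto\psi(ay)\ }R(nD),$$
whose composite is multiplication by $\psi(ab)$. So every $R(nD)$ is a direct summand of the single module $F^e_*R$. By the Krull--Schmidt theorem over $\widehat R$, two different multiples of $D$ are linearly equivalent on $\widehat R$, and hence on $R$.
\end{proof}

\begin{thm}\label{thm:qgor}
Let $R$ be a normal local ring, and let $(R,\Delta)$ be a sharply $F$-pure pair. If $K_R+\Delta$ is numerically $\Q$-Cartier, then it is $\Q$-Cartier.
\end{thm}
\begin{proof}
By induction on $\dim R$, we may assume that $K_R+\Delta$ is $\Q$-Cartier on the punctured spectrum. Take a splitting $\varphi$ with
$$0\le G_\varphi-(q-1)\Delta\sim_\Q(1-q)(K_R+\Delta).$$
If $G_\varphi-(q-1)\Delta=0$, we are done. Otherwise, let $G$ be a positive multiple of it which is integral, and Cartier on the punctured spectrum. By \eqref{eq:uniform} with $\mathfrak b=0$ and Lemma \ref{lem:sdim}, the prime $\P(R)$ is not maximal. So $G$ is Cartier at $\P(R)$, and Theorem \ref{thm:criterion} applies.
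\end{proof}

We prove Theorem \ref{thm:main} by induction on $d=\dim S$, with the notation of Section \ref{subsection:hyp}. If $d\le1$, then $R$ is Gorenstein, and Lemma \ref{lem:lift} applies with $c=1$. So in this section and the next, we assume that $d\ge2$ and that the theorem holds for the localizations of $R$ at the points of $U_1$.

\begin{proof}[Proof of Theorem \ref{thm:main}: the case $\sdim(S)>0$]
Let $P\subset R$ be the inverse image of $\P(S)$. Since $P\ne\m$, the rings $R_P$ and $S_P$ are $\Q$-Gorenstein with the same index. As $\sdim(S_P)=0$, this index divides $p-1$ by Corollary \ref{cor:sdim}. We apply Theorem \ref{thm:uniform} to $(p-1)K_R$ and obtain an element $c\notin P$ which lies in $J((p^e-1)K_R)$ for all $e$. By the definition of $\P(S)$, we have $\varphi(c)=1$ for some $e$ and some $\varphi\in\Hom_S(F^e_*S,S)$. Lemma \ref{lem:lift} now gives (1). Then $R$ is $\Q$-Gorenstein by Theorem \ref{thm:qgor}, and (2) follows from Corollary \ref{cor:index}.
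\end{proof}

\section{The case $\sdim(R/fR)=0$}\label{section:zero}

In the remaining case we show directly that $(p-1)K_R$ is principal. The last step adapts the method of lifting local cohomology by Frobenius, developed in \cite{HMS14,Ma14,MQ18,KK20}, to a power of the canonical sheaf.

\begin{proof}[Proof of Theorem \ref{thm:main}: the case $\sdim(S)=0$]
Put $D=(p-1)K_R$ and $L=\O(D)$. It is enough to prove that $D\sim0$. Indeed, (1) then follows from Lemma \ref{lem:lift} with $e=1$ and $c=1$, and (2) from Corollary \ref{cor:index}. By the induction hypothesis, there is an $r>0$ such that $rK_R$ is Cartier at every point of $U_1$. This property and the other hypotheses pass to the completion, so we may assume that $R$ is complete.

\medskip
Step 1: We show that $D$ is Cartier along $U_1$ and that $L|_{U_1}$ is trivial.

By \eqref{eq:uniform} with $\mathfrak b=fR$ and \eqref{eq:restrict}, there is an $N$ such that $\n^N\subseteq J(jrK_S)$ for all $j$. Hence $(p-1)K_S\sim0$ by Corollary \ref{cor:sdim}. Applying Corollary \ref{cor:index} at the points of $U_1$, we see that $D$ is Cartier there. Then $L|_{U_1}=\O((p-1)K_S)|_{U_1}$ is trivial. In particular, Lemma \ref{lem:thick} applies to $D$.

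\medskip
Step 2: We treat the case $d=2$.

Suppose that $D\not\sim0$, and take $\eta\in H^2_\m(S)$ as in Lemma \ref{lem:thick} (2). By Step 1 and \eqref{eq:uniform}, one power of $\n$ annihilates all $F^e(\eta)$. For $x\in\n$ and $e\gg0$ we get $F^e(xF(\eta))=x^qF^{e+1}(\eta)=0$. Since $F$ is injective, it follows that
$$\n F(\eta)=0.$$
By local duality, there is a $w\in S(K_S)$ such that $w\eta\ne0$ in $H^2_\m(S(K_S))$. The $p$-th power map $S(K_S)\to F_*S(pK_S)$ splits by \eqref{eq:twist}. Therefore
$$w^pF(\eta)\ne0\quad\text{in }H^2_\m(S(pK_S)).$$
Write $w^{p-1}=au$, where $u$ generates $S((p-1)K_S)$ and $a\in S$. The two displayed formulas show that $a$ is a unit. Thus $w$ generates $S(K_S)$ in codimension one, and hence everywhere. Being $(S_2)$ of dimension two, $S$ is then Gorenstein. So is $R$, which contradicts $D\not\sim0$.

\medskip
Step 3: We treat the case $d\ge3$.

By Lemma \ref{lem:thick} (1), it suffices to show that if $L$ is trivial on $U_k$, then it is trivial on $U_{k+1}$. Let $\omega_j$ be the restriction of $\O(K_R)$ to $U_j$, and let $T_j=\omega_j\otimes L$ be that of $\O(pK_R)$. By Theorem \ref{thm:MQ}, $\omega_j$ is the canonical sheaf of $U_j$. In particular, $T_1=\O(pK_S)|_{U_1}\cong\omega_1$.

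The $p$-th powers of local lifts of a generator of $L|_{U_k}$ glue to a generator $\tau$ of $L^p|_{U_{k+1}}$. Since $\O(p^2K_R)=\O(pK_R)\otimes L^p$ near $U_1$, we obtain a $p$-linear map
$$\Phi:T_{k+1}\to T_{k+1},\qquad x\mapsto x^p/\tau.$$
It induces a map on $T_1$, also denoted by $\Phi$. Fix a splitting $\varphi\in\Hom_S(F_*S,S)$, and define $\rho:T_1\to T_1$ by $\rho(z)=\varphi(\tau z)$, using \eqref{eq:twist}. Then $\rho(a\Phi(x))=\varphi(a)x$ for $a\in S$.

Fix $e$ with $p^e>k$. Because $d\ge3$, the module
$$H:=H^{d-2}(U_1,T_1)\cong H^{d-1}_\m(\omega_S)$$
is Artinian. For $y\in H$, the descending chain of submodules $\sum_{i\ge b}S\Phi^i(y)$ therefore stabilizes. So for $b\gg0$ we can write $\Phi^b(y)=\sum_{i\ge e}a_i\Phi^{b+i}(y)$ with $a_i\in S$. Applying $\rho^b$ gives
$$y=\sum_{i\ge e}\varphi^b(a_i)\Phi^i(y).$$
Thus $\Phi^e(H)$ generates $H$. On the other hand, $\Phi^e$ kills $fT_{k+1}$, so $\Phi^e:T_1\to T_1$ factors through the restriction $T_{k+1}\to T_1$. Consequently $H^{d-2}(U_j,T_j)\to H$ is surjective for $1\le j\le k+1$. From the exact sequences
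$$0\to T_{j-1}\xrightarrow{\ f\ }T_j\to T_1\to0,$$
we deduce that
\begin{equation}\label{eq:inj}
f^k:H^{d-1}(U_1,T_1)\to H^{d-1}(U_{k+1},T_{k+1})
\end{equation}
is injective.

For a coherent sheaf $\mathcal F$ on $U_{k+1}$, the Matlis dual of $H^{d-1}(U_{k+1},\mathcal F)$ is $\Hom(\mathcal F,\omega_{k+1})$. This follows from local duality, since the canonical module of $R/f^{k+1}R$ has depth at least two. Moreover, $\mathcal{E}nd(\omega_j)=\O_{U_j}$ by $(S_2)$, and the kernel of $f$ on $\omega_{k+1}$ is $f^k\omega_{k+1}\cong\omega_1$. Hence the dual of \eqref{eq:inj} is the restriction map
$$H^0(U_{k+1},L^{-1})\to H^0(U_1,L^{-1}),$$
which is therefore surjective. A lift of a generator of $L^{-1}|_{U_1}$ trivializes $L^{-1}$ on $U_{k+1}$, as required.
\end{proof}

\begin{rem}
The condition $(G_1)$ on $R/fR$ cannot be dropped. Consider a rational surface singularity over an algebraically closed field whose resolution graph is a star, with a central $(-5)$-curve and five $(-2)$-curves. It is $\Q$-Gorenstein and not log canonical, so it is not $F$-pure \cite[Theorem 3.3]{HW02}. But its fundamental cycle is reduced, so a general hyperplane section is formally a union of coordinate axes \cite[Section 3.4]{Kol85}, which is $F$-pure and Cohen--Macaulay.
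\end{rem}

\end{document}
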